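\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{de}{Definition}
\newtheorem{re}{Remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Ideal stability of periodic equilibria]{Ideal stability of periodic Beltrami fields and magnetostatic equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosking, Schekochihin and Balbus asked whether there are nontrivial periodic magnetostatic equilibria that are ideally stable at all wavelengths, and in particular whether a periodic Beltrami field with curved field lines can be stable. We settle the second question for all fields that are independent of one Cartesian coordinate: such a field is stable if and only if it is a plane wave. For perturbations that respect a fixed periodic box, we prove that a random Beltrami field is unstable with probability tending to one at high frequency. We also show that stable fields with curved lines exist above the first eigenvalue, although none had been found numerically. Finally, we answer the first question in the affirmative, with a smooth equilibrium of nonconstant pressure that has twisted field lines, zero mean flux and isotropic mean stress.
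\end{abstract}

\maketitle

\section{Introduction}

A magnetostatic equilibrium is a smooth vector field $B$ on $\RR^3$ that satisfies
\begin{equation}\label{mhs}
\cu B\times B=\nabla p,\qquad \di B=0
\end{equation}
for some function $p$, the pressure. The first equation can also be written as $(B\cdot\nabla)B=\nabla P$, with $P=p+\frac12|B|^2$. The basic examples are the \emph{Beltrami fields}, or linear force-free fields, for which $\cu B=\alpha B$ with a constant $\alpha\neq0$. The simplest of them are the \emph{plane waves}
\begin{equation}\label{plane}
B=\cos(\alpha\, n\cdot x)\,e+\sin(\alpha\, n\cdot x)\,e\times n,\qquad |n|=1,\quad e\cdot n=0,
\end{equation}
whose field lines are straight. A Beltrami field that is \emph{periodic}, meaning invariant under a lattice of rank three, is a finite sum of plane waves. Periodic equilibria serve as models of astrophysical magnetic fields that are tangled on scales much smaller than the size of the system, so it matters whether they can persist \cite{East,HSB,Mof}.

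Equilibria are the critical points of the energy under volume-preserving deformations \cite{AK}. If $v$ is a compactly supported divergence-free field with flow $\varphi_t$, the second variation along $v$ is
$$
W_B(v)=\frac{d^2}{dt^2}\Big|_{t=0}\ \frac12\int\big(|(\varphi_t)_*B|^2-|B|^2\big).
$$
We use the notion of stability given by the energy principle of ideal magnetohydrodynamics \cite{BFKK}.

\begin{de}
An equilibrium $B$ is \emph{stable} if $W_B(v)\geq0$ for all divergence-free $v\in C_c^\infty(\RR^3,\RR^3)$, and \emph{unstable} otherwise. An equilibrium on $\TT^3=(\RR/2\pi\ZZ)^3$ is \emph{stable on $\TT^3$} if the same holds, with integration over $\TT^3$, for all smooth divergence-free fields $v$ on $\TT^3$.
\end{de}

Our subject is the following problem, posed by Hosking, Schekochihin and Balbus \cite[Section 1 and Appendix A]{HSB}.
\medskip

\noindent\textbf{Question:} (a) Are there nontrivial stable periodic equilibria? (b) Is there a stable periodic Beltrami field with curved field lines?
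\medskip

By conservation of helicity, Beltrami fields with the lowest eigenvalue are stable on $\TT^3$ \cite{AK,Wol}, but this says nothing about perturbations of longer wavelength. Moffatt \cite{Mof} argued that periodic Beltrami fields, such as the ABC fields, are stable under incompressible perturbations. Unstable examples were later found by Er-Riani, Naji and El Jarroudi \cite{ENE} and by East, Zrake, Yuan and Blandford \cite{East}. The latter authors gave destabilizing displacements for a few ABC fields. In their simulations in a periodic box, the only stable fields were those with the lowest eigenvalue and those with straight field lines. As noted in \cite{HSB}, no general instability theorem has been available.

Our first theorem answers (b) for \emph{two-dimensional} fields. These are the fields that are independent of one coordinate in some Cartesian system. They have three components, and are often called 2.5-dimensional.

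\begin{te}\label{T1}
A nonzero two-dimensional periodic Beltrami field is stable if and only if it is a plane wave. In particular, every such field with curved field lines is unstable.
\end{te}

No nondegeneracy or closeness assumption is made, and the number of Fourier modes is arbitrary. The destabilizing displacement is incompressible, so the instability also holds in the compressible theory.

The second theorem concerns a fixed box. Its first item proves, at high frequency, the generic instability observed in \cite{East}, now for fully three-dimensional fields. Its second item shows that the list of exceptions found there is incomplete.

\begin{te}\label{T2}
Consider Beltrami fields on $\TT^3$.
\begin{enumerate}
\item Let $B$ be a standard Gaussian element, for the $L^2$ product, of the eigenspace of $\cu$ with eigenvalue $\sqrt L$. The probability that $B$ is stable on $\TT^3$ tends to $0$ as $L\to\infty$ through integers $L\not\equiv0,4,7\pmod 8$.
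\item There are Beltrami fields with eigenvalue $\sqrt2$ and curved field lines that are stable on $\TT^3$, although the first positive eigenvalue is $1$.
\end{enumerate}
\end{te}

We do not decide (b) for every individual three-dimensional field, and that case remains open. Part (a), on the other hand, has a positive answer.

\begin{te}\label{T3}
There is a smooth stable periodic equilibrium with curved field lines such that $B$ has zero mean, the mean of $B\otimes B$ is a positive multiple of the identity, and $B\cdot\cu B>0$ wherever $B\neq0$.
\end{te}

Theorem~\ref{T1} is the main result, and its proof goes as follows. A curl eigenfield with a smaller positive eigenvalue lowers the energy, provided that it can be produced by a displacement. Peralta-Salas and Slobodeanu \cite{PS} used this to destabilize Reeb fields of Sasakian manifolds, where suitable eigenfields are exactly orthogonal to the equilibrium. In flat space the obstruction consists of singular currents flowing along $B$. For current sheets on resonant surfaces, this mechanism is discussed by Yoshida and Morrison \cite{YM}. We let the perturbation vary slowly in the invariant direction, which pushes the resonant surfaces onto the separatrices. A separatrix cannot carry a current of finite magnetic energy, unless the component of $B$ in the invariant direction vanishes on it. This leaves at most one constraint for each nodal domain of that component. Pleijel's counting argument \cite{Ple} then shows that there are fewer constraints than low eigenfields.

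Section~\ref{S2} contains the formulas for $W_B$ and the reduction to Bloch waves. In Section~\ref{S3} we identify the constraints that survive in the limit, and in Section~\ref{S4} we prove Theorem~\ref{T1}. Theorem~\ref{T2} is proved in Section~\ref{S5}. In Section~\ref{S6} we deduce Theorem~\ref{T3} from Newcomb's form of the energy of a cylindrical equilibrium \cite{New}.

After a dilation, and a reflection if needed, we may take $\alpha=1$. We do so from Subsection~\ref{S22} to the end of Section~\ref{S4}.

\section{The second variation and accessible fields}\label{S2}

We first record two expressions for $W_B$. We then describe by duality the magnetic perturbations that displacements can produce.

\subsection{Second variation formulas}
Both formulas below are known, see \cite[Section 3]{PS} for the first and \cite{East} for the second.

\begin{lm}
For any equilibrium,
\begin{equation}\label{W1}
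W_B(v)=\int |(B\cdot\nabla)v|^2+\Hess P(v,v).
\end{equation}
If $\cu B=\alpha B$, then
\begin{equation}\label{W2}
W_B(v)=\int|\cu a|^2-\alpha\,a\cdot\cu a,\qquad a=v\times B.
\end{equation}
\end{lm}

\begin{proof}
Since $\varphi_t$ preserves volume, we may replace $|(\varphi_t)_*B|^2$ by $|(B\cdot\nabla)\varphi_t|^2$ in the integral. Expanding $\varphi_t=\mathrm{id}+tv+\frac{t^2}{2}(v\cdot\nabla)v+O(t^3)$ gives
$$
W_B(v)=\int|(B\cdot\nabla)v|^2+B\cdot(B\cdot\nabla)\big((v\cdot\nabla)v\big).
$$
Two integrations by parts yield \eqref{W1}. Next, $B_t=(\varphi_t)_*B$ solves $\partial_tB_t=\cu(v\times B_t)$. With $b=\cu a$ this gives $W_B(v)=\int|b|^2+\cu B\cdot(v\times b)$. Since $B\cdot(v\times b)=-a\cdot b$, we obtain \eqref{W2}.
\end{proof}

For a plane wave $P$ is constant, so \eqref{W1} shows that plane waves are stable.

\subsection{Bloch waves}\label{S22}
Let $B$ be a two-dimensional periodic Beltrami field. We use coordinates $(x,z)\in\RR^2\times\RR$ in which $\partial_zB=0$. The equation $\cu B=B$ then says that
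\begin{equation}\label{psi}
B=(X,\psi),\qquad X=(\partial_2\psi,-\partial_1\psi),\qquad (\partial_1^2+\partial_2^2)\psi=-\psi.
\end{equation}
The frequencies of the trigonometric polynomial $\psi$ generate a discrete subgroup of $\RR^2$. Hence $\psi$ is defined on a torus $\TT^2=\RR^2/\Lambda$. We write $|\TT^2|$ for its area and $\Lambda^*=\{G: G\cdot\Lambda\subset2\pi\ZZ\}$ for the dual lattice.

Fix $\kappa\in\RR^2$ such that
\begin{equation}\label{gen}
\kappa\cdot d\notin2\pi\ZZ\qquad\text{for all } d\in\Lambda\setminus\{0\}.
\end{equation}
Almost every $\kappa$ has this property. A function or distribution on $\RR^2$ is \emph{$\kappa$-periodic} if $u(x+d)=e^{i\kappa\cdot d}u(x)$ for all $d\in\Lambda$. The Hermitian product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ of such functions are those of $L^2$ of a fundamental domain.

For $k\in\RR$ put $\nabla_k=(\partial_1,\partial_2,ik)$, and define $\cu_k$ and $\di_k$ accordingly. On the Fourier mode $e^{i(\kappa+G)\cdot x}$, $G\in\Lambda^*$, the operator $\nabla_k$ acts as $i\xi$, where $\xi=(\kappa+G,k)$. Note that $|\xi|\geq\dist(\kappa,\Lambda^*)>0$. Let $\cH_k$ be the space of $\kappa$-periodic $L^2$ fields $b$, with values in $\CC^3$, such that $\di_kb=0$. Let $K_k$ be the Fourier multiplier $|\xi|^{-2}\,i\xi\times{}$, which inverts $\cu_k$ on $\cH_k$. Both $K_k$ and the orthogonal projection onto $\cH_k$ are continuous in $k$ for the operator norm. For any $\kappa$-periodic $L^2$ field $b$ we set
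$$
Q_k(b)=\|b\|^2-\langle K_kb,b\rangle .
$$
The space $\cA_k\subset\cH_k$ of \emph{accessible fields} is the $L^2$ closure of
$$
\{\cu_k(v\times B):\ v\in\cH_k \text{ smooth}\}.
$$

\begin{lm}\label{bloch}
If $Q_k(b)<0$ for some $b\in\cA_k$, then $B$ is unstable.
\end{lm}

\begin{proof}
By continuity we may assume that $b=\cu_ka$, with $a=v\times B$ and $v\in\cH_k$ smooth. The field $a-K_kb$ is orthogonal to $\cH_k$, so $Q_k(b)=\|b\|^2-\langle a,b\rangle$. Take a nonzero real function $\chi\in C_c^\infty(\RR^3)$, put $\chi_R=\chi(\cdot/R)$, and let
$$
V_R=\cu\big(\chi_R\,e^{ikz}K_kv\big).
$$
This field is divergence-free, and its support has volume $O(R^3)$. It differs from $\chi_Re^{ikz}v$ by $O(1/R)$ in the $C^1$ norm. Hence \eqref{W2} gives
$$
W_B(\Rea V_R)+W_B(\operatorname{Im}V_R)=\frac{R^3}{|\TT^2|}\,Q_k(b)\int\chi^2+o(R^3),
$$
which is negative for large $R$.
\end{proof}

\begin{lm}\label{dual}
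Let $|k|\leq1$, let $h\in\cH_k$ be orthogonal to $\cA_k$, and put $J=\cu_kh$. Then
$$
J\times B=\nabla_kq
$$
for a $\kappa$-periodic function $q$ with $\|q\|\leq C\|h\|$, where $C$ does not depend on $k$ or $h$.
\end{lm}

\begin{proof}
For smooth $v\in\cH_k$ we have $0=\langle J,v\times B\rangle=\langle B\times J,v\rangle$. Taking for $v$ a single Fourier mode, we see that each Fourier coefficient of $J\times B$ is parallel to the corresponding $\xi$. This defines $q$, and $\|q\|\leq C'\|J\times B\|_{H^{-1}}\leq C\|h\|$.
\end{proof}

\section{Accessible fields in the long-wave limit}\label{S3}

In this section we assume that $B$ is not a plane wave, so the frequencies of $\psi$ span $\RR^2$. We prove in Proposition~\ref{main} that, as $k\to0$, accessibility imposes only finitely many conditions. Two lemmas on the planar field $X$ come first.

\subsection{Critical points and periodic orbits}

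\begin{lm}\label{finite}
The set $Z$ of critical points of $\psi$ in $\TT^2$ is finite.
\end{lm}

\begin{proof}
Choose a basis $G_1,G_2$ of $\Lambda^*$, and write $\psi$ as a Laurent polynomial $F$ in the variables $w_j=e^{iG_j\cdot x}$. Suppose that $Z$ is infinite. By B\'ezout's theorem, $\partial F/\partial w_1$ and $\partial F/\partial w_2$ have a common irreducible factor $R$, which we take to be a polynomial other than a monomial. The regular part of the curve $\{R=0\}\subset(\CC^*)^2$ is connected, so $F$ has a constant value $c$ on this curve. Thus $F-c=RS_1$. Differentiating, we find that $R$ divides $S_1\,\partial R/\partial w_j$ for $j=1,2$. Since $R$ cannot divide both of its own derivatives, it divides $S_1$. Therefore
$$
F-c=R^2S
$$
for a Laurent polynomial $S$.

The frequencies of $\psi$ lie on a circle, span the plane, and form a set symmetric about the origin. So the origin is interior to the Newton polygon of $F-c$, and the only exponents of $F-c$ on an edge of this polygon are its two endpoints.

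For a nonzero linear functional $\ell$ on the exponents, let $\mathrm{in}_\ell$ denote the sum of the terms on which $\ell$ is maximal. As $R$ is not a monomial, we can choose $\ell$ so that $\mathrm{in}_\ell R$ has at least two terms. Then $\mathrm{in}_\ell R$ has a zero in $(\CC^*)^2$. At this point
$$
\mathrm{in}_\ell(F-c)=(\mathrm{in}_\ell R)^2\,\mathrm{in}_\ell S
$$
vanishes together with its gradient. But $\mathrm{in}_\ell(F-c)$ is a monomial or a binomial, and these have no singular zeros in $(\CC^*)^2$.
\end{proof}

Let $\Omega\subset\TT^2$ be the union of the nonconstant periodic orbits of $X$ on which $\psi\neq0$. Let $\mathcal C$ be the finite set consisting of $0$ and the critical values of $\psi$. A regular level set of $\psi$ is a union of periodic orbits, so
\begin{equation}\label{compl}
\TT^2\setminus\Omega\subset\psi^{-1}(\mathcal C).
\end{equation}
In particular $\Omega$ has full measure. We use the same symbol for a subset of $\TT^2$ and for its preimage in $\RR^2$.

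\begin{lm}\label{nonres}
Each orbit in $\Omega$ has a neighborhood $U\subset\Omega$ with the following property. For all sufficiently small $k\neq0$, every $\kappa$-periodic distribution $f$ on $U$ with $B\cdot\nabla_kf=0$ is zero.
\end{lm}

\begin{proof}
The orbit is a compact regular component of a level set of $\psi$. It therefore has a neighborhood $U$ filled by periodic orbits, on which $\psi\neq0$ and the period $T$ is smooth and bounded. The lifts of these orbits all advance by the same vector $d\in\Lambda$ in one period.

The distribution $e^{ikz}f(x)$ on $U\times\RR$ is annihilated by the complete vector field $TB$, so it is invariant under the flow of this field. The time-one map of the flow is $(x,z)\mapsto(x+d,\,z+T(x)\psi(x))$. Hence
$$
\big(e^{i(\kappa\cdot d+kT\psi)}-1\big)f=0 .
$$
For small $k\neq0$ the factor in parentheses has no zeros in $U$. If $d\neq0$ this follows from \eqref{gen}, and if $d=0$ it follows from $0<|kT\psi|<2\pi$.
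\end{proof}

\subsection{The constraints that survive}
The lattice $\Lambda$ permutes the nodal domains of $\psi$ in $\RR^2$, that is, the components of $\{\psi\neq0\}$. Choose one domain $D_j$ from each orbit of domains with trivial stabilizer. The $D_j$ project diffeomorphically onto disjoint nodal domains in $\TT^2$. The restriction of $\psi$ to $D_j$ belongs to $H^1_0(D_j)$ and has Rayleigh quotient $1$. By the Faber--Krahn inequality, $D_j$ has area at least $\pi j_0^2$, where $j_0=2.404\ldots$ is the first zero of the Bessel function of order $0$. So the number $\nu$ of these domains satisfies
\begin{equation}\label{FK}
\nu\leq\frac{|\TT^2|}{\pi j_0^2}<\frac{|\TT^2|}{4\pi}.
\end{equation}

\begin{pr}\label{main}
Let $b\in\cH_0$ satisfy $\int_{D_j}b_3=0$ for $1\leq j\leq\nu$. Then $\dist(b,\cA_k)\to0$ as $k\to0$ with $k\neq0$.
\end{pr}

\begin{proof}
Let $k_n\to0$ with $k_n\neq0$. Let $h^n$ be the orthogonal projection of $b$ onto the orthogonal complement of $\cA_{k_n}$ in $\cH_{k_n}$. Then
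$$
\dist(b,\cA_{k_n})^2=\dist(b,\cH_{k_n})^2+\|h^n\|^2,\qquad \|h^n\|^2=\langle b,h^n\rangle,
$$
and $\dist(b,\cH_{k_n})\to0$. It is thus enough to show that $\langle b,h\rangle=0$ for every weak limit $h$ of a subsequence of $h^n$.

Put $J^n=\cu_{k_n}h^n$, and let $q^n$ be given by Lemma~\ref{dual}. Along a further subsequence, $q^n$ converges weakly in $L^2$ to some $q$. In the limit we have
$$
\di_0h=0,\qquad J:=\cu_0h\in H^{-1}_{\rm loc},\qquad J\times B=\nabla_0q .
$$

\emph{Step 1: the periodic orbits.} Let $U$ be as in Lemma~\ref{nonres} and let $n$ be large. Since $B\cdot\nabla_{k_n}q^n=B\cdot(J^n\times B)=0$, the lemma gives $q^n=0$ on $U$. As $B$ has no zeros in $U$, it follows that $J^n=f^nB$ there for some distribution $f^n$. Now $B\cdot\nabla_{k_n}f^n=\di_{k_n}J^n=0$, so $J^n=0$ on $U$ by the same lemma.

Therefore $q$ and $J$ vanish on $\Omega$. Since $q$ is an $L^2$ function and $\Omega$ has full measure, $q=0$. We conclude that $J\times B=0$ everywhere and, by \eqref{compl}, that $J$ is supported in $\psi^{-1}(\mathcal C)$.

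\emph{Step 2: the form of $J$ away from $Z$.} Off $Z$ we can write $J=fB$ with $f\in H^{-1}_{\rm loc}$, and $\di_0J=0$ reads $X\cdot\nabla f=0$. Near a regular point of a level $c\in\mathcal C$, take coordinates $(t,s)$ with $X=\partial_t$ and $s=\psi-c$. In these coordinates the area element is $dt\,ds$. The distribution $f$ is independent of $t$ and supported on $s=0$, so it is a finite combination of $\delta(s)$ and its derivatives. The condition $f\in H^{-1}_{\rm loc}$ excludes the derivatives. Hence
\begin{equation}\label{sheet}
J=\lambda\,\delta(\psi-c)\,B,\qquad J_3=c\lambda\,\delta(\psi-c),
\end{equation}
where $\lambda$ is constant along each nonconstant orbit of $X$ in $\RR^2$ contained in this level.

\emph{Step 3: the separatrices.} Let $\gamma$ be such an orbit, with $c\neq0$. We claim that $\lambda=0$ on $\gamma$. By Step 1 we may assume that the projection of $\gamma$ to $\TT^2$ is not periodic. Then it accumulates only at points of $Z$. Indeed, near a regular point the level set is a single orbit segment, which a nonperiodic orbit traverses at most once. So there are points $y\in\gamma$ at which $g:=|\nabla\psi(y)|$ is arbitrarily small.

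Let $M=\sup|\Hess\psi|$ and $r=g/(4M)$. Consider the square of side $2r$ centered at $y$ that has two sides orthogonal to $\nabla\psi(y)$. In this square $|\nabla\psi-\nabla\psi(y)|<g/2$. On those two sides, Taylor's formula shows that $\psi-c$ differs from $gr$ and from $-gr$, respectively, by at most $Mr^2=gr/4$. It follows that $\{\psi=c\}$ meets the square in a single arc, which joins the other two sides and is part of $\gamma$. If $g$ is small, the square meets no other level in $\mathcal C$.

Fix a nonnegative smooth function $\vartheta$, compactly supported in the unit disk and equal to $1$ on the disk of radius $\frac12$. Put $\phi=\vartheta((\cdot-y)/r)$. The part of $\gamma$ within distance $r/2$ of $y$ has length at least $r$, and it is traversed with speed at most $2g$. By \eqref{sheet},
$$
|J_3(\phi)|=|c\lambda|\int_\gamma\phi\,dt\geq|c\lambda|\,\frac{r}{2g}=\frac{|c\lambda|}{8M}.
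$$
On the other hand $J_3=\partial_1h_2-\partial_2h_1$, and the Dirichlet integral is scale invariant in the plane. Thus
$$
|J_3(\phi)|\leq\|\nabla\vartheta\|_{L^2(\RR^2)}\Big(\int_{|x-y|<r}|h|^2\Big)^{1/2}.
$$
The function $|h|^2$ is periodic and locally integrable, so the right-hand side tends to $0$ with $g$. Hence $\lambda=0$.

\emph{Step 4: conclusion.} We have shown that $J=0$ on $\{\psi\neq0\}\setminus Z$. Formula \eqref{sheet} with $c=0$ then shows that $J_3=0$ on the whole complement of $Z$. By Lemma~\ref{finite} the set $Z$ is discrete, and in dimension two no nonzero element of $H^{-1}_{\rm loc}$ is supported at a point. So $J=0$ on $\{\psi\neq0\}$, and $J_3=0$ everywhere.

The planar field $(h_1,h_2)$ now has zero curl and zero divergence. It is $\kappa$-periodic with $\kappa\notin\Lambda^*$, so it vanishes. Moreover $(J_1,J_2)=(\partial_2h_3,-\partial_1h_3)$, so $h_3$ is constant on each nodal domain of $\psi$. If a nodal domain is invariant under some $d\in\Lambda\setminus\{0\}$, this constant is zero by \eqref{gen}. Therefore $\langle b,h\rangle$ is a linear combination of the integrals $\int_{D_j}b_3$, all of which vanish.
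\end{proof}

\begin{re}
For a plane wave the critical points of $\psi$ fill whole lines. These lines do support currents in $H^{-1}_{\rm loc}$, so Step 4 fails, as it must.
\end{re}

\section{Proof of Theorem~\ref{T1}}\label{S4}

We already know that plane waves are stable. Assume that $B$ is not a plane wave, and let
$$
N(\kappa)=\#\{G\in\Lambda^*:\ |\kappa+G|<1\}.
$$
The torus $\RR^2/\Lambda^*$ has area $4\pi^2/|\TT^2|$, and the integral of $N$ over it equals $\pi$. So the mean value of $N$ is $|\TT^2|/(4\pi)$. By \eqref{FK}, we have $N(\kappa)>\nu$ on a set of positive measure. Fix $\kappa$ in this set satisfying \eqref{gen}.

For each of the $N(\kappa)$ vectors $\zeta=\kappa+G$ with $0<|\zeta|<1$, put
$$
b^\zeta=(i\zeta_2,\,-i\zeta_1,\,|\zeta|)\,e^{i\zeta\cdot x}\in\cH_0 .
$$
These fields are mutually orthogonal and satisfy $\cu_0b^\zeta=|\zeta|\,b^\zeta$. Hence
$$
Q_0\Big(\sum c_\zeta b^\zeta\Big)=\sum\Big(1-\frac1{|\zeta|}\Big)|c_\zeta|^2\|b^\zeta\|^2,
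$$
so $Q_0$ is negative definite on their span. Since $N(\kappa)>\nu$, the span contains a field $b\neq0$ with $\int_{D_j}b_3=0$ for all $j$.

By Proposition~\ref{main} there are fields $b_{(k)}\in\cA_k$ that converge to $b$ in $L^2$ as $k\to0$, $k\neq0$. The continuity of $K_k$ gives $Q_k(b_{(k)})\to Q_0(b)<0$. By Lemma~\ref{bloch}, $B$ is unstable. \qed

\begin{ex}\label{abc}
The ABC field
$$
(A_3\sin x_3+A_2\cos x_2,\ A_1\sin x_1+A_3\cos x_3,\ A_2\sin x_2+A_1\cos x_1)
$$
with $A_3=0$ is unstable exactly when $A_1A_2\neq0$. Thus an arbitrarily small second wave destabilizes a plane wave. The trial functions in \cite{East} cover the ratios $A_2/A_1=1$ and $1/2$. For fixed $v$, the number $W_B(v)$ depends continuously on the amplitudes. So, given $A_1A_2\neq0$, the instability persists for all small $A_3$.
\end{ex}

\section{Proof of Theorem~\ref{T2}}\label{S5}

From here on, $x=(x_1,x_2,x_3)$ denotes a point of $\RR^3$ or $\TT^3$.

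\subsection{Random Beltrami fields}
We combine one unstable field with the local limit of the Gaussian ensemble. Enciso, Peralta-Salas and Romaniega \cite{EPR} used this scheme to find knots and chaos in random Beltrami fields.

By Example~\ref{abc}, there are a finite sum of plane waves $B_*$ with $\alpha=1$ and a divergence-free field $v$, supported in a closed ball $\mathcal B$, such that $W_{B_*}(v)<0$. Let $\mathcal O$ be the set of fields $B\in C^1(\mathcal B,\RR^3)$ for which the right-hand side of \eqref{W2}, with this $v$ and $\alpha=1$, is negative. It is an open cone containing $B_*$.

Let $S_L=\{m/\sqrt L:\ m\in\ZZ^3,\ |m|^2=L\}$. For a unit vector $\xi$, let $\Pi(\xi)$ be the orthogonal projection of $\CC^3$ onto the line $\{V: i\xi\times V=V\}$. A suitable positive multiple $U_L$ of the rescaled random field $B(\cdot/\sqrt L)$ has covariance
$$
\mathbb E\big[U_L(x)\otimes U_L(y)\big]=\frac1{\#S_L}\sum_{\xi\in S_L}\Pi(\xi)\,e^{i\xi\cdot(x-y)} .
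$$
By Duke's theorem \cite{Duke,DSP}, the sets $S_L$ become equidistributed on the unit sphere as $L\to\infty$ with $L\not\equiv0,4,7\pmod8$. So the covariance converges to
\begin{equation}\label{cov}
\int_{\mathbb S^2}\Pi(\xi)\,e^{i\xi\cdot(x-y)}\,d\sigma(\xi),
\end{equation}
where $\sigma$ is the uniform probability measure. The variance of each derivative of $U_L$ is bounded uniformly in $L$ and $x$. By Sobolev embedding, the laws of $U_L$ are tight in $C^1$ of every ball. Hence $U_L$ converges in law in $C^1_{\rm loc}$ to the stationary Gaussian field $U$ with covariance \eqref{cov}.

The support of a centered Gaussian measure on a separable Banach space is the common kernel of the continuous functionals with zero variance. By \eqref{cov}, a functional on $C^1(\mathcal B,\RR^3)$ with zero variance annihilates the plane waves with $\alpha=1$ in almost every direction. By continuity it annihilates all of them. So $B_*$ lies in the support of the law of $U$, and $\pi_0:=\mathbb P(U\in\mathcal O)>0$.

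Fix $N$, and consider the translates $U(y_j+\cdot)$ on $\mathcal B$ for $1\leq j\leq N$. The kernel \eqref{cov} tends to $0$ as $|x-y|\to\infty$. So, as the points $y_j$ move apart, these translates converge in law to $N$ independent copies of $U$. The event that one of $N$ fields belongs to $\mathcal O$ is open. Letting first $L\to\infty$, and then separating the points, we obtain
$$
\liminf_{L\to\infty}\mathbb P\big(U_L(y+\cdot)\in\mathcal O\text{ for some }y\big)\geq1-(1-\pi_0)^N .
$$
As $N$ is arbitrary, this probability tends to $1$. If $U_L(y+\cdot)\in\mathcal O$ and $L$ is large, the field $v(\sqrt L\,x-y)$ is supported in a ball that embeds in $\TT^3$, and the second variation along it is negative. This proves item (1). \qed

\subsection{Stable fields above the first eigenvalue}
Put $\theta_0=x_1+x_2$ and $\theta_1=x_1+x_3$, so that $(\theta_0,\theta_1,x_1)$ are angular coordinates on $\TT^3$. Consider
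$$
B_\varepsilon=\cos\theta_0\,e_3+\sin\theta_0\,\frac{e_2-e_1}{\sqrt2}
+\varepsilon\Big(\cos\theta_1\,e_2+\sin\theta_1\,\frac{e_1-e_3}{\sqrt2}\Big).
$$
This is a sum of two plane waves with $\alpha=\sqrt2$. Item (2) is contained in the next statement.

\begin{pr}
For all small $\varepsilon\neq0$, the field $B_\varepsilon$ has curved field lines and is stable on $\TT^3$.
\end{pr}

\begin{proof}
\emph{Step 1: four tori of closed field lines.} The field lines solve
\begin{gather*}
\dot\theta_0=\varepsilon\Big(\cos\theta_1+\frac{\sin\theta_1}{\sqrt2}\Big),\qquad
\dot\theta_1=\cos\theta_0-\frac{\sin\theta_0}{\sqrt2},\\
\dot x_1=\frac{\varepsilon\sin\theta_1-\sin\theta_0}{\sqrt2}.
\end{gather*}
This system has the first integral
$$
H=\sin\theta_0+\frac{\cos\theta_0}{\sqrt2}-\varepsilon\Big(\sin\theta_1-\frac{\cos\theta_1}{\sqrt2}\Big).
$$
Near the four tori $\theta_0\in\frac\pi2\ZZ$ we have $\partial H/\partial\theta_0=\dot\theta_1\neq0$. For small $\varepsilon$, the level sets of $H$ there are tori on which $\theta_0$ is a periodic function of $\theta_1$. This function is nonconstant if $\varepsilon\neq0$, so the field lines are curved.

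Let $2\pi\rho$ be the increment of $x_1$ along a field line on such a torus when $\theta_1$ increases by $2\pi$. It depends smoothly on the level and on $\varepsilon$. For $\varepsilon=0$,
$$
\rho=\frac{\sin\theta_0}{\sin\theta_0-\sqrt2\cos\theta_0},\qquad \frac{d\rho}{d\theta_0}\neq0,
$$
and $\rho\in\{0,1\}$ on the four tori. By the implicit function theorem, each of them is the smooth limit, as $\varepsilon\to0$, of invariant tori of $B_\varepsilon$ with the same value of $\rho$. These tori are filled by closed field lines.

\emph{Step 2: reduction to $\varepsilon=0$.} Write $Q(a)=\int_{\TT^3}|\cu a|^2-\sqrt2\,\bar a\cdot\cu a$. Call a field even or odd according to its parity under translation by $(\pi,\pi,\pi)$. The Fourier mode $m\in\ZZ^3$ has the parity of $|m|^2$. Nonzero even modes have $|m|\geq\sqrt2$, so $Q\geq0$ on even fields. Since $B_\varepsilon$ is even, it suffices by \eqref{W2} to prove that $Q(v\times B_\varepsilon)\geq0$ for odd $v$.

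Suppose instead that $\varepsilon_n\to0$ and that there are odd fields $a_n=v_n\times B_{\varepsilon_n}$ with $Q(a_n)<0$ and $\|\cu a_n\|_{L^2}=1$. Let $c_n$ be the divergence-free part of $a_n$. It differs from $a_n$ by a gradient, so its circulation along every closed field line of $B_{\varepsilon_n}$ is zero. A subsequence of $c_n$ converges weakly in $H^1$, and strongly in $L^2$, to an odd divergence-free field $c$. In the limit $\sqrt2\int c\cdot\cu c\geq1\geq\|\cu c\|_{L^2}^2$, so
\begin{equation}\label{contra}
c\neq0,\qquad Q(c)\leq0 .
\end{equation}
By Step 1 and the trace theorem, $c$ has zero circulation along almost every field line of $B_0$ in the tori $\theta_0\in\frac\pi2\ZZ$.

\emph{Step 3: positivity.} Let $\mathbf n=(e_1+e_2)/\sqrt2$ and $s=\mathbf n\cdot x=\theta_0/\sqrt2$. Write $c=\sum_\eta c^\eta$, where $c^\eta$ collects the Fourier modes $m$ whose component orthogonal to $\mathbf n$ equals $\eta$. Then $Q(c)=\sum_\eta Q(c^\eta)$. Odd modes have $|m|=1$ or $|m|\geq\sqrt3$. So a nonzero $c^\eta$ has $Q(c^\eta)>0$, except possibly when $\eta=\pm e_3$ or $\eta=\pm(e_1-e_2)/2$.

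For these four values put $\mathbf t=\mathbf n\times\eta/|\eta|$, and write
$$
c^\eta=e^{i\eta\cdot x}\Big(u_1(s)\,\mathbf n+u_2(s)\frac{\eta}{|\eta|}+u(s)\,\mathbf t\Big).
$$
The field $B_0$ is parallel to $\mathbf t$ on two of the four tori. These are $\theta_0=\pm\pi/2$ if $\eta=\pm e_3$, and $\theta_0=0,\pi$ otherwise. Averaging along the field lines in such a torus preserves the character $e^{i\eta\cdot x}$, and different values of $\eta$ give different characters of the torus. The vanishing of the circulations therefore forces $u=0$ on both tori. So $u$ vanishes on an arithmetic progression with step $\pi/\sqrt2$. Wirtinger's inequality then gives $\int|u'|^2\geq2\int|u|^2$ over a period.

In the frame $(\mathbf n,\eta/|\eta|,\mathbf t)$ we have $\cu c^\eta=e^{i\eta\cdot x}(i|\eta|u,\,-u',\,\beta)$, where $\beta=u_2'-i|\eta|u_1$. After an integration by parts, $Q(c^\eta)$ is a positive multiple of
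$$
\int\Big(|u'|^2-2|u|^2+|\eta|^2|u|^2+|\beta-\sqrt2\,u|^2\Big)ds .
$$
This is positive unless $u=\beta=0$. In that case $\cu c^\eta=0$, and hence $c^\eta=0$. Summing over $\eta$ contradicts \eqref{contra}.
\end{proof}

\begin{re}
The field $B_\varepsilon$ is invariant under translations along $(1,-1,-1)$. By Theorem~\ref{T1} it is unstable on $\RR^3$, and hence in all sufficiently large periodic boxes. So Theorem~\ref{T1} does need long perturbations, even when the given box already contains eigenfields of lower eigenvalue.
\end{re}

\section{Stable equilibria with nonconstant pressure}\label{S6}

We build the equilibrium of Theorem~\ref{T3} out of straight twisted tubes. The stability of a single tube is a classical subject, see \cite{LLF,New}. The criterion below is read off from Newcomb's functional \cite{New}, whose derivation we include because no boundary condition is imposed at the edge of the tube.

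In cylindrical coordinates $(r,\theta,z)$, consider a smooth field
$$
B=r\omega(r)\,e_\theta+B_z(r)\,e_z
$$
that vanishes for $r\geq r_0$. It is an equilibrium, with
\begin{equation}\label{pp}
P'=-r\omega^2,\qquad 2p'=-4r\omega^2-r^2(\omega^2)'-(B_z^2)' .
\end{equation}
In particular $P$ and $p$ are constant for $r\geq r_0$.

\begin{lm}\label{tube}
If $p'\geq r\omega^2$ everywhere, then $B$ is stable.
\end{lm}

\begin{proof}
We expand $v$ in Fourier modes $e^{i(m\theta+kz)}$, $m\in\ZZ$, $k\in\RR$. These are not coupled by \eqref{W1}, and we may assume $k\neq0$. Write the cylindrical components of a mode as $(\xi,-iy,-iw)$, and put
$$
F=kB_z+m\omega,\qquad G=kB_z-m\omega,\qquad K^2=k^2+\frac{m^2}{r^2}.
$$
By \eqref{pp}, the integrand of \eqref{W1} becomes
$$
F^2\big(|\xi|^2+|y|^2+|w|^2\big)+4\omega F\Rea(y\bar\xi)-r(\omega^2)'|\xi|^2 .
$$
The condition $\di v=0$ means that, for some function $\tau$,
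$$
(y,w)=-\frac{(r\xi)'}{rK^2}\Big(\frac mr,k\Big)+\frac{\tau}{K}\Big(k,-\frac mr\Big).
$$
Substituting and completing squares turns the integrand into
$$
\frac1{K^2}\Big|F\xi'+\frac{G\xi}{r}\Big|^2+\Big|F\tau+\frac{2k\omega\xi}{K}\Big|^2+\big(F^2-4\omega^2-r(\omega^2)'\big)|\xi|^2 .
$$
We discard the middle term and integrate against $r\,dr$. The cross term $(FG/K^2)(|\xi|^2)'$ is integrated by parts. There is no boundary term at $r_0$, because $B$ vanishes there. There is none at $0$ either, because $K\to\infty$ if $m\neq0$ and $\xi(0)=0$ if $m=0$. Using \eqref{pp} and $F-G=2m\omega$, we obtain the lower bound
\begin{gather*}
\int_0^{r_0}\Big(\frac{rF^2}{K^2}|\xi'|^2+g|\xi|^2\Big)dr,\\
g=\frac{2k^2p'}{K^2}+\frac{r^2K^2-1}{rK^2}F^2+\frac{2k^2FG}{rK^4}.
\end{gather*}
If $m=0$, then $g=2p'+(k^2r+1/r)B_z^2\geq0$. If $m\neq0$, then $r^2K^2\geq1$ and $FG\geq-m^2\omega^2\geq-r^2K^2\omega^2$. Hence $g\geq2k^2(p'-r\omega^2)/K^2\geq0$.
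\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ for $r\geq r_0$. Take
$$
\omega=B_z=(1+r^2)^{-3/2}\chi(r).
$$
Then \eqref{pp} gives $p'=-(1+r^2)\omega\omega'-2r\omega^2\geq r\omega^2$, so this tube is stable by Lemma~\ref{tube}. Away from the axis its field lines are helices. Moreover $B\cdot\cu B=2\omega^2$, which is positive wherever $B\neq0$.

Choose a cubic lattice and six lines, two parallel to each coordinate axis, such that the distinct lattice translates of these lines are at distance greater than $2r_0$ from one another. This is possible if the lattice is large enough. Orient the two lines of each pair in opposite directions. Place a copy of the tube along each oriented line by an orientation-preserving isometry, and extend periodically. The tubes are disjoint and each pressure is constant outside its own tube, so the sum is a smooth periodic equilibrium.

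The fluxes of each pair of tubes cancel, so $B$ has zero mean. Over a cross-section of the model tube, the integral of $B\otimes B$ is a diagonal matrix whose first two entries agree. Adding the contributions of the three directions gives a positive multiple of the identity.

Finally, the integrand of \eqref{W1} vanishes outside the tubes. Hence $W_B(v)$ is the sum of the second variations of the individual tubes along the same field $v$. Each of these is nonnegative, so $B$ is stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V.I. Arnold, B.A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, New York, 1998.

\bibitem{BFKK} I.B. Bernstein, E.A. Frieman, M.D. Kruskal, R.M. Kulsrud, An energy principle for hydromagnetic stability problems, Proc. Roy. Soc. London A 244 (1958), 17--40.

\bibitem{Duke} W. Duke, Hyperbolic distribution problems and half-integral weight Maass forms, Invent. Math. 92 (1988), 73--90.

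\bibitem{DSP} W. Duke, R. Schulze-Pillot, Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids, Invent. Math. 99 (1990), 49--57.

\bibitem{East} W.E. East, J. Zrake, Y. Yuan, R.D. Blandford, Spontaneous decay of periodic magnetostatic equilibria, Phys. Rev. Lett. 115 (2015), 095002; arXiv:1503.04793.

\bibitem{EPR} A. Enciso, D. Peralta-Salas, \'A. Romaniega, Beltrami fields exhibit knots and chaos almost surely, Forum Math. Sigma 11 (2023); arXiv:2006.15033.

\bibitem{ENE} M. Er-Riani, A. Naji, M. El Jarroudi, A note on the stability of Beltrami fields for compressible fluid flows, Int. J. Non-Linear Mech. 67 (2014), 231--235.

\bibitem{HSB} D.N. Hosking, A.A. Schekochihin, S.A. Balbus, Elasticity of tangled magnetic fields, J. Plasma Phys. 86 (2020); arXiv:2006.15141.

\bibitem{LLF} M.G. Linton, D.W. Longcope, G.H. Fisher, The helical kink instability of isolated, twisted magnetic flux tubes, Astrophys. J. 469 (1996), 954--963.

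\bibitem{Mof} H.K. Moffatt, Magnetostatic equilibria and analogous Euler flows of arbitrarily complex topology. Part 2. Stability considerations, J. Fluid Mech. 166 (1986), 359--378.

\bibitem{New} W.A. Newcomb, Hydromagnetic stability of a diffuse linear pinch, Ann. Physics 10 (1960), 232--267.

\bibitem{PS} D. Peralta-Salas, R. Slobodeanu, Energy minimizing Beltrami fields on Sasakian 3-manifolds, Int. Math. Res. Not. (2021).

\bibitem{Ple} \AA. Pleijel, Remarks on Courant's nodal line theorem, Comm. Pure Appl. Math. 9 (1956), 543--550.

\bibitem{Wol} L. Woltjer, A theorem on force-free magnetic fields, Proc. Natl. Acad. Sci. USA 44 (1958), 489--491.

\bibitem{YM} Z. Yoshida, P.J. Morrison, Unfreezing Casimir invariants: singular perturbations giving rise to forbidden instabilities, arXiv:1303.0887.

\end{thebibliography}

\end{document}
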